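\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\vA}{{\mathfrak A}}
\newcommand{\vB}{{\mathfrak B}}
\newcommand{\vN}{{\mathfrak N}}
\newcommand{\vU}{{\mathfrak U}}
\newcommand{\vV}{{\mathfrak V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\title{The $R_\infty$ property for relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dekimpe and Gon\c{c}alves proved that the free nilpotent group of rank $r\geq 2$ and class $c$ has the $R_\infty$ property exactly when $c\geq 2r$. We extend this to other varieties of groups. A solvable or residually finite relatively free group of finite rank has the $R_\infty$ property unless it is virtually nilpotent. For virtually nilpotent groups we find the sharp range of classes in which the bound $2r$ remains the correct criterion. This settles the question for every product of nilpotent varieties. Beyond that range, the question contains the $3$-colouring problem for graphs.
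\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group $G$ defines an action of $G$ on itself by $z\cdot y=zy\varphi(z)^{-1}$. The orbits are the Reidemeister classes of $\varphi$, and their number is written $R(\varphi)$. If $\varphi$ is induced on a fundamental group by a homeomorphism, these orbits label its fixed point classes; see \cite{J}. One says that $G$ has the $R_\infty$ property if $R(\varphi)=\infty$ for all $\varphi\in\Aut(G)$.

\medskip

After earlier results in \cite{GW,KR,Ro}, Dekimpe and Gon\c{c}alves \cite[Theorems 2.5 and 3.1]{DG} showed that the free nilpotent group of rank $r\geq2$ and class $c$, and also its largest metabelian quotient, has the $R_\infty$ property if and only if $c\geq 2r$. They deduced the property for non-abelian free solvable groups of finite rank. Later work treated nilpotent quotients of surface groups \cite{DG2}, Baumslag--Solitar groups \cite{DG3} and right-angled Artin groups \cite{W}, and the finite values of $R(\varphi)$ for free nilpotent groups \cite{DTV}. Here we keep the free group and let the variety be arbitrary. Rank one is trivial, and in infinite rank the automorphism with $R(\varphi)=1$ constructed in \cite{DG} descends to every variety. So the rank $r$ will be finite and at least $2$.

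\medskip

We write $F$ for the free group on $x_1,\ldots,x_r$, and $\gamma_k(G)$ for the terms of the lower central series of $G$. A \emph{relatively free} group of rank $r$ is a quotient $F/V$ with $V$ a verbal subgroup. Equivalently, it is the free group $F_r(\vV)=F/\vV(F)$ of a variety $\vV$; see \cite{Ne}. The varieties of abelian groups, of abelian groups of exponent dividing $p$, and of nilpotent groups of class at most $c$ are denoted by $\vA$, $\vA_p$ and $\vN_c$. The product $\vU\vB$ consists of the groups having a normal subgroup in $\vU$ with quotient in $\vB$. Finally, we put $m(1)=\infty$ and, for $n>1$,
\[
m(n)=\begin{cases}
1&\text{if $3\mid n$ or $4\mid n$,}\\
2&\text{if $n$ is even, $3\nmid n$ and $4\nmid n$,}\\
(p-1)/2&\text{if $n$ is odd with smallest prime divisor $p$.}
\end{cases}
\]
Thus $m(n)$ is the minimum of $m(q)$ over the divisors $q$ of $n$ which are prime or equal to $4$.

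\begin{maintheorem}
Let $G$ be a relatively free group of finite rank $r\geq2$.
\begin{enumerate}
\item If $\gamma_{2r}(G)/\gamma_{2r+1}(G)$ is infinite, then $G$ has the $R_\infty$ property.
\item If $G$ is residually virtually solvable (for instance solvable, or residually finite) and not virtually nilpotent, then $G$ has the $R_\infty$ property.
\item Suppose that $N$ is a nilpotent normal subgroup of finite index in $G$, that $\gamma_{c+1}(N)$ is finite, and that $G/N$ has exponent $n$. If $c<(r-1)m(n)$, then $G$ has the $R_\infty$ property if and only if $\gamma_{2r}(G)/\gamma_{2r+1}(G)$ is infinite.
\item If $G=F_r(\vN_c\vB)$, where $F_r(\vB)$ is finite of exponent $n$, then $G$ has the $R_\infty$ property if and only if
\[c\geq\min\{2r,\ (r-1)m(n)\}.\]
\end{enumerate}
\end{maintheorem}

The theorem on free nilpotent groups in \cite{DG} is the case $n=1$ of (4), and the case $n=1$ of (3) covers all nilpotent varieties. The bound in (3) is sharp whenever $(r-1)m(n)<2r$, by (4), and Theorem~\ref{product} gives an exact answer for products $\vU\vB$ with any nilpotent $\vU$.

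One would like to replace the bound in (3) by a criterion which depends only on $r$, $c$, $n$ and the torsion-free nilpotent quotients of $G$. In the last section we show that there is none: with these data fixed, the $R_\infty$ property can be equivalent to the $3$-colourability of a given graph. For groups which are not residually virtually solvable we obtain only sufficient conditions. In particular, we do not decide the case of infinite free Burnside groups.

\section{Relatively free groups with a large nilpotent quotient}

In \cite{DG} the bound $2r$ comes from an explicit basis of the free metabelian Lie ring. In this section we replace the basis by an argument on weights, which works in every variety.

\medskip

Let $V\leq V_1$ be verbal subgroups of $F$. Endomorphisms of $F/V$ lift to $F$, so $V_1/V$ is characteristic in $F/V$. Hence $F/V$ has the $R_\infty$ property if $F/V_1$ has it. We use this without further comment.

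For a group $G$ put $L_k(G)=(\gamma_k(G)/\gamma_{k+1}(G))\otimes\C$. The graded Lie algebra $L(G)=\bigoplus_k L_k(G)$ is generated by $L_1(G)$ and is functorial in $G$. We write $\iota_g(x)=gxg^{-1}$. The following criterion is known.

\begin{lemma}\label{criterion}
Let $\varphi$ be an automorphism of a finitely generated group $G$, and let $N$ be a nilpotent normal subgroup of finite index with $\varphi(N)=N$. Then $R(\varphi)=\infty$ if and only if, for some $g\in G$, the map $\iota_g\varphi$ has eigenvalue $1$ on $L(N)$.
\end{lemma}

\begin{proof}
For $N=G$ see \cite{Ro} and \cite[Section 2]{DG}. In general, the twisted action of $G$ has finitely many orbits if and only if its restriction to $N$ has. The number of $N$-orbits in a coset $Ng$ is $R(\iota_g\varphi|_N)$.
\end{proof}

\begin{lemma}\label{weights}
Let $P$ be relatively free of finite rank $d$, with $L_k(P)\neq0$. Let $\psi\in\Aut(P)$ have eigenvalues $\lambda_1,\ldots,\lambda_d$ on $L_1(P)$. If $k_1,\ldots,k_d\geq0$ are integers with sum $k$, any two of which differ by at most $1$, then $\lambda_1^{k_1}\cdots\lambda_d^{k_d}$ is an eigenvalue of $\psi$ on $L_k(P)$.
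\end{lemma}

\begin{proof}
The group $P/P'$ is infinite and relatively free, so it is $\Z^d$. The space $L_k(P)$ is a quotient of the degree $k$ part of the free Lie algebra on $\C^d$. Every integer matrix is induced by an endomorphism of $P$. The kernel is therefore invariant under all integer matrices and, by Zariski density, under $\GL(d,\C)$. So $L_k(P)$ is a non-zero polynomial representation of degree $k$, and the eigenvalues of $\psi$ on it are the numbers $\prod\lambda_i^{w_i}$, where $w$ runs through the weights.

The set of weights is invariant under permutations. If $w$ is a weight with $w_i\geq w_j+2$, then the representation theory of $\SL(2,\C)$ shows that lowering $w_i$ and raising $w_j$ by $1$ gives another weight. This decreases $\sum w_i^2$, so after finitely many steps we reach a permutation of $(k_1,\ldots,k_d)$.
\end{proof}

\begin{theorem}\label{large}
A relatively free group $G$ of rank $r$ with $L_{2r}(G)\neq0$ has the $R_\infty$ property.
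\end{theorem}

\begin{proof}
By Lemma~\ref{weights}, each automorphism has the eigenvalue $(\lambda_1\cdots\lambda_r)^2=1$ on $L_{2r}(G)$. Apply Lemma~\ref{criterion} to $G/\gamma_{2r+1}(G)$.
\end{proof}

\section{Relatively free groups which are not virtually nilpotent}

Free solvable groups are handled in \cite{DG} by passing to a nilpotent quotient. This cannot work for $F_r(\vA_p\vA)$, whose nilpotent quotients have finite commutator subgroup. We count Jordan blocks in characteristic $p$ instead.

\begin{proposition}\label{ApA}
For every prime $p$, the group $P=F_r(\vA_p\vA)$ has the $R_\infty$ property.
\end{proposition}

\begin{proof}
Let $\varphi\in\Aut(P)$ induce $A\in\GL(r,\Z)$ on $P/P'$. If $A$ has eigenvalue $1$, then $R(\varphi)=\infty$. Otherwise, an equation $x=zy\varphi(z)^{-1}$ with $x,y\in P'$ forces $z\in P'$. So it suffices to show that $\varphi-1$ has infinite cokernel on the $\FF_p$-vector space $P'$.

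Let $M=F/F''$. By Chen's theorem \cite{C}, the graded Lie ring of $M$ is the free metabelian Lie ring, and for $j\geq2$ the group $\gamma_j(M)/\gamma_{j+1}(M)$ is free abelian on the left-normed commutators
\[[x_{i_1},x_{i_2},\ldots,x_{i_j}],\qquad i_1>i_2\leq i_3\leq\cdots\leq i_j .\]
Hence $E=P'/\gamma_{k+1}(P)=(M'/\gamma_{k+1}(M))\otimes\FF_p$ has a $\varphi$-invariant filtration whose $k-1$ factors are the parts of degree $2,\ldots,k$ of the free metabelian Lie algebra over $\FF_p$. On these, $\varphi$ acts through the reduction $\bar A\in\GL(r,\FF_p)$. The displayed basis shows that each weight $(a,b,0,\ldots,0)$ with $a,b\geq1$ and $a+b\leq k$ occurs in one of the factors.

Let $e$ be the order of $\bar A$ and take $k=et$. The $\binom t2$ such weights in which $e$ divides $a$ and $b$ take the value $1$ on the eigenvalues of $\bar A$. So $1$ is an eigenvalue of $\varphi$ on $E$ with algebraic multiplicity at least $\binom t2$. On the other hand $(\varphi^e-1)^{k-1}=0$ on $E$, so every Jordan block has size at most $e(k-1)<e^2t$. Thus
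\[\dim E/(\varphi-1)E\geq\frac{t-1}{2e^2}.\]
Since $t$ is arbitrary, the cokernel on $P'$ is infinite.
\end{proof}

We combine this with the dichotomy theorem of Groves \cite{Gr} and Burns and Medvedev \cite{BM}:
\begin{quote}
$(*)$ \emph{If a variety $\vV$ contains $\vA_p\vA$ for no prime $p$, then there is a $c$ such that every finitely generated residually virtually solvable group in $\vV$ has a nilpotent subgroup of finite index and class at most $c$.}
\end{quote}
In \cite{BM} the variety is defined by a single law. This is no restriction. A law of $\vV$ which fails in $\vA_2\vA$ fails in a free metabelian group, and hence in $\vA_p\vA$ for almost all $p$. One multiplies it by one law for each remaining prime, using disjoint sets of variables. A similar reduction to $\vA_p\vA$ was used by Olshanskii \cite{Ol} to study the linearity of automorphism groups.

\begin{theorem}\label{notvn}
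If $\vV\supseteq\vA_p\vA$ for some prime $p$, then $F_r(\vV)$ has the $R_\infty$ property. In particular, so does every residually virtually solvable relatively free group of finite rank which is not virtually nilpotent.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{ApA}. For the second, apply $(*)$ to the variety generated by the group.
\end{proof}

\section{Virtually nilpotent relatively free groups}

In this section we prove part (3) of the Main Theorem. The Pisot numbers of \cite{DG} are replaced by generic elements of an arithmetic group acting on a relation module. Such actions were studied by Grunewald and Lubotzky \cite{GL}. The idea of combining the centralizer of a finite group with Dirichlet's unit theorem appears in the work of Dekimpe and Der\'e \cite{DD} on Anosov diffeomorphisms. Their problem concerns the moduli of products of eigenvalues, whereas we must also control roots of unity.

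\medskip

Let $K$ be a verbal subgroup of finite index in $F$, let $H=F/K$ have exponent $n$, and put $\bar K=K/K'$. Since $H$ is relatively free, $H/H'\cong(\Z/n)^r$. Let $b_1,\ldots,b_r$ be the standard basis of $(\Z H)^r$, and let $\partial:F\to(\Z H)^r$ be the crossed homomorphism with $\partial x_i=b_i$. It gives the standard exact sequence
\begin{equation}\label{fox}
0\longrightarrow\bar K\stackrel{\partial}{\longrightarrow}(\Z H)^r\longrightarrow I\longrightarrow0,
\end{equation}
where $I$ is the augmentation ideal and $\partial x$ is mapped to $x-1$. Hence $W=\bar K\otimes\C$ is isomorphic to $\C\oplus(\C H)^{r-1}$, as shown by Gasch\"utz. For an irreducible character $\chi$ of $H$, afforded by $V_\chi$, write the isotypic component of $W$ as $W_\chi=V_\chi\otimes M_\chi$ and put $d_\chi=\dim M_\chi$. Then
\[d_1=r,\qquad d_\chi=(r-1)\chi(1)\quad(\chi\neq1),\]
and the inclusion $K\leq F$ identifies $W_1$ with $L_1(F)$.

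Call an endomorphism $\varphi$ of $F$ \emph{admissible} if it induces an automorphism of $F/K'$. We then write $\epsilon=\pm1$ for its determinant on $F/F'$. It maps $W_\chi$ onto $W_{\sigma\chi}$, where $\sigma\chi=\chi\circ\varphi^{-1}$. By an \emph{orbit} we mean a $\sigma$-orbit of irreducible characters; the orbits of $\varphi$ and $\iota_g\varphi$ are the same. For an orbit $O$ of length $\ell$ and $\chi\in O$, put
\[W_O=\bigoplus_{\eta\in O}W_\eta,\qquad \delta_O=\delta_O(\varphi)=\det(\varphi^\ell|W_\chi).\]
Since $\varphi$ permutes the summands cyclically, $\delta_O$ does not depend on $\chi$, and
\begin{equation}\label{charpoly}
\det(t-\varphi|W_O)=\det(t^\ell-\varphi^\ell|W_\chi).
\end{equation}
If $O$ consists of linear characters, we write $\nu_O$ for their product. It is fixed by $\sigma$.

\begin{lemma}\label{det}
Let $q\in\{2,3,4\}$ divide $n$, and let $\varphi$ be admissible. There is an $h_0\in H$ such that
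\[\delta_O=\epsilon^{|O|}\,\nu_O(h_0)\]
for every orbit $O$ of non-trivial linear characters of order dividing $q$.
\end{lemma}

\begin{proof}
Define $\Phi(\sum a_ib_i)=\sum\varphi(a_i)\,\partial\varphi(x_i)$. Then $\Phi\partial=\partial\varphi$, so $\Phi$ induces $\varphi$ on both ends of \eqref{fox}. Hence $\Phi$ is bijective, and the matrix $J$ with rows $\partial\varphi(x_i)$ is invertible over $\Z H$. By Higman's theorem \cite{Hi}, the units of $\Z[(\Z/q)^r]$ are the group elements and their negatives. So the determinant of the image of $J$ over this ring is, up to sign, the image of some $h_0\in H$. The augmentation shows that the sign is $\epsilon$.

Let $z_\chi\in\C H$ be the idempotent belonging to $\chi\in O$. Then $\varphi(z_\chi)=z_{\sigma\chi}$. In the bases $(z_\chi b_i)_i$ and $(z_{\sigma\chi}b_i)_i$, the map $\Phi$ has determinant $\epsilon\cdot(\sigma\chi)(h_0)$. So $\Phi^{|O|}$ has determinant $\epsilon^{|O|}\nu_O(h_0)$ on the $\chi$-component of $(\C H)^r$. It acts trivially on the $\chi$-component $\C z_\chi$ of $I\otimes\C$, and the formula follows from \eqref{fox}.
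\end{proof}

Let $\mathcal E=\End_{\Z H}(\bar K)$ and $\Gamma=\{\gamma\in\mathcal E^\times:\gamma\in1+|H|\mathcal E\}$. This subgroup has finite index in $\mathcal E^\times$. Let $S$ be the identity component of its Zariski closure in $\prod_\chi\GL(M_\chi)$.

\begin{lemma}\label{arith}
Every $\gamma\in\Gamma$ is induced by an admissible endomorphism which is the identity on $H$. If $r\geq3$ or $4\nmid n$, then $S$ contains $\SL(M_\chi)$ for every $\chi$.
\end{lemma}

\begin{proof}
The sequence \eqref{fox} splits over $\Z$. Summing the $H$-conjugates of a retraction gives an $H$-map $\rho:(\Z H)^r\to\bar K$ whose restriction to $\bar K$ is multiplication by $|H|$. Write $\gamma=1+|H|\theta$ with $\theta\in\mathcal E$, and choose $y_i\in K$ representing $\theta\rho(b_i)$. The endomorphism $\tilde\gamma:x_i\mapsto y_ix_i$ is the identity on $H$. The crossed homomorphisms $\partial\tilde\gamma$ and $(1+\theta\rho)\partial$ agree on the generators, so $\tilde\gamma$ induces $\gamma$ on $\bar K$.

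Each simple factor of $\mathcal E\otimes\Q$ is an algebra of $k\times k$ matrices over a division algebra $D$. Its elements of reduced norm one form a $\Q$-group which is trivial or almost $\Q$-simple. Over $\C$, the product of these groups is $\prod\SL(M_\chi)$. By Borel's density theorem \cite[Theorem 4.10]{PR}, the arithmetic subgroups of such a $\Q$-group are Zariski dense unless its group of real points is compact and non-trivial. The exception occurs only if $k=1$ and $D$ is a totally definite quaternion algebra. In that case $r=2$ and $D$ is a simple factor of $\Q H$. Then $H$ has a non-abelian quotient inside the multiplicative group of the real quaternions. Every such finite group contains an element of order $4$, so $4\mid n$.
\end{proof}

The next proposition says that we can perturb an automorphism of $F$ so that only very special products of eigenvalues are equal to $1$.

\begin{proposition}\label{generic}
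Assume that $r\geq3$ or $4\nmid n$. Let $\varphi_0\in\Aut(F)$ and $c\geq1$. There is an admissible $\varphi$, agreeing with $\varphi_0$ on $H$, with the following property. Suppose that $g\in F$, that $k_O\geq0$ are integers with $1\leq\sum_O k_O\leq c$, and that $\iota_g\varphi$ has eigenvalue $1$ on
\[T=\bigotimes_O W_O^{\otimes k_O}.\]
Say that an orbit $O$ and its members are \emph{involved} if $k_O>0$. Then:
\begin{enumerate}
\item[(i)] $d_\chi$ divides $k_O$ for $\chi\in O$.
\item[(ii)] If a linear character $\chi$ is involved and $a$ is prime to its order, then $\chi^a$ or $\chi^{-a}$ is involved.
\item[(iii)] If $O$ is the only involved orbit and $\chi\in O$ is linear, then $\delta_O(\iota_g\varphi_0)^{k_O/d_\chi}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each choice of $g$ and $(k_O)$, put $\psi=\iota_g\varphi_0$ and consider the regular function $s\mapsto\det(1-\psi s|T)$ on $S$. There are finitely many such functions, because $\iota_g$ acts on $W$ through $H$. The variety $S$ is irreducible and $\Gamma\cap S$ is dense in it. So we can choose $\gamma\in\Gamma\cap S$ at which only the identically zero functions vanish. Put $\varphi=\varphi_0\tilde\gamma$, with $\tilde\gamma$ as in Lemma~\ref{arith}. It remains to prove (i)--(iii) under the assumption that $\psi s$ has eigenvalue $1$ on $T$ for all $s\in S$.

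\medskip

Fix an orbit $O$ of length $\ell$ and $\chi\in O$, and put $d=d_\chi$. As $\psi^\ell$ normalizes the action of $H$ on $W_\chi$, it acts there as $B_0\otimes B$ with $B_0\in\GL(V_\chi)$ and $B\in\GL(M_\chi)$. We take $B_0=1$ if $\chi$ is linear. Fix $\beta$ with $\beta^d=\det B$. Given $t_1,\ldots,t_d\in\C$ with product $1$, there is an $s\in\SL(M_\chi)\subseteq S$ with $Bs=\beta\diag(t_1,\ldots,t_d)$. Then $(\psi s)^\ell$ acts on $W_\chi$ as $B_0\otimes Bs$, while $\psi s=\psi$ on the spaces belonging to the other orbits.

By \eqref{charpoly}, the $\ell$-th power of each eigenvalue of $\psi s$ on $T$ has the form $C\,t_1^{j_1}\cdots t_d^{j_d}$. Here $j_1+\cdots+j_d=k_O$, and $(C,j_1,\ldots,j_d)$ lies in a finite set independent of the $t_i$. The torus $t_1\cdots t_d=1$ is irreducible, so one of these expressions is identically $1$ on it. For that expression, $j_1=\cdots=j_d$ and $C=1$. This proves (i). In the situation of (iii) we have $C=\beta^{k_O}=(\det B)^{k_O/d}$, which proves (iii).

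\medskip

For (ii), let $\chi$ be linear of order $e>2$; there is nothing to prove for $e\leq2$. Let $\zeta$ be a primitive $e$-th root of unity, and let $\tau_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\Q(\zeta)$. For $u$ in a subgroup of finite index of $\Z[\zeta]^\times$, the group $S$ contains the element $s_u$ which is multiplication by $\tau_a(u)$ on $W_{\chi^a}$ for each $a\in(\Z/e)^\times$, and is the identity on the other components. Put $\kappa_a=k_O/|O|$, where $O$ is the orbit of $\chi^a$. By \eqref{charpoly}, the moduli of the eigenvalues of $\psi s_u$ on $T$ are those of $\psi$ multiplied by
\[\prod_{a\in(\Z/e)^\times}|\tau_a(u)|^{\kappa_a}.\]
This factor must be $1$, since otherwise a high power of $u$ would leave no eigenvalue of modulus $1$. By Dirichlet's unit theorem, $\kappa_a+\kappa_{-a}$ is independent of $a$. This gives (ii).
\end{proof}

\begin{theorem}\label{vn}
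Let $G$ be relatively free of rank $r$. Let $N$ be a nilpotent normal subgroup of finite index, with $\gamma_{c+1}(N)$ finite and $G/N$ of exponent $n$. If $c<(r-1)m(n)$, then $G$ has the $R_\infty$ property if and only if $L_{2r}(G)\neq0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{large}, we may assume that $L_{2r}(G)=0$, and we must find an automorphism with finite Reidemeister number. If $c=0$, then $G$ is finite. So let $c\geq1$. The inequality then ensures that $r\geq3$ or $4\nmid n$.

Write $G=F/V$, and let $K$ be the verbal subgroup of $F$ defined by the laws of $G/N$. Then $V\leq K$, the group $H=F/K$ is finite of exponent $n$, and $K/V\leq N$. So we may assume that $N=K/V$. An admissible endomorphism of $F$ is surjective on $H$ and on $N/N'$. It is therefore surjective on the nilpotent group $N$, and on $G$. Since $G$ is Hopfian, it induces an automorphism of $G$.

The maps $\SL(r,\Z)\to\SL(r,\Z/j)$, $j\geq2$, and $\Aut(F)\to\GL(r,\Z)$ are onto. Hence there is a $\varphi_0\in\Aut(F)$ whose matrix
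\begin{itemize}
\item has determinant $-1$,
\item is congruent to $\diag(-1,1,\ldots,1)$ modulo each odd prime dividing $n$, and
\item permutes the $2^r-1$ non-zero vectors of $\FF_2^r$ cyclically.
\end{itemize}
Take $\varphi$ from Proposition~\ref{generic}, and suppose that $R(\varphi)=\infty$ on $G$. By Lemma~\ref{criterion}, some $\iota_g\varphi$ has eigenvalue $1$ on some $L_k(N)$, where $k\leq c$. This space is a quotient of $W^{\otimes k}$, which is a direct sum of invariant subspaces isomorphic to the spaces $T$ of the proposition. So $\iota_g\varphi$ has eigenvalue $1$ on one such summand with non-zero image in $L_k(N)$. Properties (i)--(iii) hold for it, with $\sum k_O=k<(r-1)m(n)$.

\medskip

We claim that only the trivial character is involved. If $m(n)=1$, this follows from (i). So let $m(n)\geq2$; in particular $4\nmid n$.

A non-linear $\chi$ has degree at least the smallest prime divisor of $n$, which is at least $m(n)$. By (i), it is not involved.

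Suppose that a linear character $\chi$ of order $e$ is involved, where $e$ is divisible by an odd prime $p$. If $\chi^a$ and $\chi^b$ lie in one orbit, with $a,b$ prime to $e$, then so do their $(e/p)$-th powers. As $\sigma^2=1$ on characters of order $p$, we get $a\equiv\pm b\pmod p$. So (ii) gives at least $(p-1)/2\geq m(n)$ involved orbits, each with $k_O\geq r-1$. This is impossible.

The only other non-trivial characters are those of order $2$. If there are any, then $m(n)=2$, and they form a single orbit $O$ of odd length with $\nu_O=1$. Suppose that $O$ is involved. Since $k<2(r-1)$, property (i) shows that $k_O=r-1$ and that the trivial character is not involved. Now (iii) gives $\delta_O(\iota_g\varphi_0)=1$, whereas Lemma~\ref{det} gives $\delta_O(\iota_g\varphi_0)=-1$. This proves the claim.

\medskip

By (i) and (iii), we now have $k=jr$ with $(-1)^j=1$. So $k\geq2r$, and $L_k(G)=0$. Choose $y_1,\ldots,y_r\in K$ whose images form a basis of $W_1$. Since $G$ is relatively free, $x_i\mapsto y_i$ defines a homomorphism $G\to N$. It maps $L_k(G)$ onto the image of $W_1^{\otimes k}$ in $L_k(N)$. That image is therefore zero, a contradiction.
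\end{proof}

\begin{corollary}
Let $\vV$ be a variety generated by virtually solvable groups. If $\vV$ contains some $\vA_p\vA$, then $F_r(\vV)$ has the $R_\infty$ property for all $r\geq2$. Otherwise it has this property for only finitely many $r$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{notvn}. In the other case, $G=F_r(\vV)$ is residually virtually solvable. By $(*)$ it has a nilpotent normal subgroup $N$ of finite index and class at most $c$, with $c$ independent of $r$. The map $L(N)\to L(G)$ is onto, so $L_{c+1}(G)=0$. Theorem~\ref{vn} applies as soon as $r\geq c+2$.
\end{proof}

For a fixed rank, the restriction on $c$ disappears when $n$ has no small prime divisors.

\begin{corollary}
For each $r$ there is a $p_0$ with the following property. Suppose that a relatively free group $G$ of rank $r$ has a nilpotent normal subgroup $N$ whose index is finite and has no prime divisor below $p_0$. Then $G$ has the $R_\infty$ property if and only if $L_{2r}(G)\neq0$.
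\end{corollary}

\begin{proof}
Assume that $L_{2r}(G)=0$, and let $Q$ be the quotient of $N$ by its torsion subgroup. Each $2$-generator subgroup of $Q$ is a torsion-free nilpotent quotient of $G$, so it has class less than $2r$. Thus $Q$ is a $(2r-1)$-Engel group. By Zelmanov's theorem \cite{Z}, the class of a torsion-free nilpotent $t$-Engel group is bounded in terms of $t$. So Theorem~\ref{vn} applies if $p_0$ is large enough.
\end{proof}

\section{Products of varieties}

We now show that the number $(r-1)m(n)$ is not an artefact of the proof. For this we need short multiplicative relations between the eigenvalues of an arbitrary admissible endomorphism. Eigenvalues are listed with multiplicity, and a relation may use each member of the list at most once.

\begin{lemma}\label{short}
Let $q$ be a prime or $4$, let $K=F'F^q$, and let $\varphi$ be admissible. For some $g\in F$, the list of eigenvalues of $\iota_g\varphi$ on $W$ has a non-empty sublist of length at most $(r-1)m(q)$ with product $1$.
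\end{lemma}

\begin{proof}
Here $H=(\Z/q)^r$, so $\dim W_\chi=r-1$ for $\chi\neq1$. Let $O$ be a non-trivial orbit of length $\ell$. By \eqref{charpoly}, we can choose a sublist of $r-1$ eigenvalues on $W_O$ by taking an $\ell$-th root of each eigenvalue of $\varphi^\ell|W_\chi$. Their product can be made equal to any $\ell$-th root of $\delta_O$. In particular, we are done if $\delta_O=1$ for some non-trivial orbit.

\medskip

\emph{Case 1: $\epsilon=1$ and $m(q)\geq2$.} Take the $r\leq2(r-1)$ eigenvalues on $W_1$.

\medskip

\emph{Case 2: $\epsilon=-1$ and $q$ is odd.} The map $\sigma$ is a linear map of $\FF_q^r$ with determinant $-1$, so some power of it is an involution. Hence there is a $\chi\neq1$ whose orbit contains $\bar\chi$. The length $\ell$ of this orbit is even, and $\sigma^{\ell/2}\chi=\bar\chi$. The characters $\chi^a\neq1$ lie in orbits $O_1,\ldots,O_s$ of length $\ell$, each closed under complex conjugation. Thus $s\leq(q-1)/2$.

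The real map $\varphi^{\ell/2}$ interchanges $W_{\chi^a}$ and its complex conjugate. In conjugate bases the two maps have matrices $B$ and $\bar B$, so $\delta_{O_i}=\det(\bar BB)>0$. The space $\bigoplus W_{O_i}$ is defined over $\Q$, and $\varphi$ is an automorphism of a lattice in it. By \eqref{charpoly} it follows that $\prod\delta_{O_i}=1$. On each $W_{O_i}$ choose $r-1$ eigenvalues whose product is the positive $\ell$-th root of $\delta_{O_i}$.

\medskip

In the remaining cases Lemma~\ref{det} applies. Let $h_0$ be as in that lemma.

\medskip

\emph{Case 3: $\epsilon=-1$ and $q=4$.} Again $\sigma$ has even order, so some orbit $O$ has even length. If $\nu_O(h_0)=1$, then $\delta_O=1$. Otherwise one of $\nu_O$ and $\nu_O^2$ is a fixed character $\eta$ with $\eta(h_0)=-1$, and then $\delta_{\{\eta\}}=1$.

\medskip

\emph{Case 4: $\epsilon=1$ and $q\in\{3,4\}$, or $\epsilon=-1$ and $q=2$.} Let $p$ be the prime dividing $q$. Regard the characters with $\chi^p=1$ as a vector space $X\cong\FF_p^r$.

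Suppose first that $\sigma$ is not unipotent on $X$. Then it acts non-trivially on some irreducible invariant subspace. A non-trivial orbit $O$ in this subspace has length $\ell>1$ prime to $p$, and $\nu_O=1$ because $\nu_O$ is fixed. If $\epsilon=1$, then $\delta_O=1$. If $\epsilon=-1$, then $\ell$ is odd and $\delta_O=-1$. In that case let $\zeta$ be a primitive $\ell$-th root of unity, and solve $2b+r-1\equiv0\pmod\ell$. Choose $\mu_1,\ldots,\mu_{r-1}$ as above with product $-\zeta^b$. The $\mu_i$ and the $\zeta\mu_i$ together form a sublist of length $2(r-1)$ with product $1$.

Suppose next that the fixed space of $\sigma$ in $X$ has dimension at least $2$. If $\epsilon=1$, take a fixed $\chi\neq1$ with $\chi(h_0)=1$; then $\delta_{\{\chi\}}=1$. If $\epsilon=-1$, take two non-trivial fixed characters $\chi,\eta$. Either one of $\delta_{\{\chi\}},\delta_{\{\eta\}}$ is $1$, or both are $-1$. In the latter event, take all $2(r-1)$ eigenvalues on $W_\chi\oplus W_\eta$.

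Finally, suppose that $\sigma$ is a single unipotent Jordan block on $X$, and that $(p,r)\neq(2,2)$. Put $\ell=3$ if $p=3$, and $\ell=4$ if $p=2$. Choose $\chi$ in the kernel of $(\sigma-1)^{\ell-1}$ but not in that of $(\sigma-1)^{\ell-2}$. Its orbit $O$ has length $\ell$. Since $1+\sigma+\cdots+\sigma^{\ell-1}=(\sigma-1)^{\ell-1}$ on $X$, we have $\nu_O=1$ and $\delta_O=\epsilon^\ell=1$. If instead $p=r=2$, take the fixed $\chi\neq1$ in $X$. Then $\varphi$ acts on the line $W_\chi$ by $\pm1$, and $\iota_g$ acts by $\chi(g)$. A suitable $g$ gives the eigenvalue $1$.
\end{proof}

\begin{theorem}\label{product}
Let $\vU$ be a nilpotent variety, and let $c$ be the largest class of a torsion-free group in $\vU$. Let $\vB$ be a variety for which $F_r(\vB)$ is finite of exponent $n$. Then $G=F_r(\vU\vB)$ has the $R_\infty$ property if and only if
\[L_{2r}(F_r(\vU))\neq0\qquad\text{or}\qquad c\geq(r-1)m(n).\]
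\end{theorem}

\begin{proof}
We have $G=F/\vU(K)$ with $K=\vB(F)$. The subgroup $N=K/\vU(K)$ is free in $\vU$, and $\gamma_{c+1}(N)$ is finite. There is a surjection $G\to F_r(\vU)$. There is also a homomorphism $F_r(\vU)\to G$ given by $x_i\mapsto x_i^n$, which is onto on $L_1$ and hence on every $L_k$. So $L_{2r}(G)\neq0$ if and only if $L_{2r}(F_r(\vU))\neq0$. If $c<(r-1)m(n)$, the result now follows from Theorem~\ref{vn}.

Let $c\geq(r-1)m(n)$. Choose a divisor $q$ of $n$, prime or equal to $4$, with $m(q)=m(n)$. As $K\leq F'F^q$, we may pass to a quotient and assume that $K=F'F^q$. Since $c\geq1$, we have $\vU(K)\leq K'$. So $L_1(N)=W$, and every automorphism of $G$ lifts to an admissible $\varphi$. Take $g$ and a sublist of length $k$ from Lemma~\ref{short}. Then $k\leq c$ and $k\leq\dim W$.

Some finitely generated torsion-free group $Q\in\vU$ has class $c$, so a bracket of $k$ elements of $Q$ is non-zero in $L_k(Q)$. Mapping $k$ of the free generators of $N$ to these elements shows that $L_k(N)\neq0$. Lemma~\ref{weights}, with all $k_i\in\{0,1\}$, now shows that $\iota_g\varphi$ has eigenvalue $1$ on $L_k(N)$. By Lemma~\ref{criterion}, $R(\varphi)=\infty$.
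\end{proof}

For $\vU=\vN_c$ this is part (4) of the Main Theorem. When $r\geq3$, the least class $c$ for which $F_r(\vN_c\vB)$ has the $R_\infty$ property is therefore
\[
\begin{cases}
r-1&\text{if $3\mid n$ or $4\mid n$,}\\
2r-2&\text{if $3\nmid n$, $4\nmid n$ and $\gcd(n,10)>1$,}\\
2r&\text{if $\gcd(n,30)=1$.}
\end{cases}
\]
The same holds for $r=2$, except that the least class is $3$ when the smallest prime divisor of $n$ is $7$.

\begin{corollary}
Let $\vV=\vU_1\cdots\vU_t$ be a product of non-trivial nilpotent varieties. If one of $\vU_2,\ldots,\vU_t$ has infinite exponent, then $F_r(\vV)$ has the $R_\infty$ property. Otherwise, let $n$ be the product of their exponents, and let $c$ be the largest class of a torsion-free group in $\vU_1$. Then $F_r(\vV)$ has the $R_\infty$ property if and only if $L_{2r}(F_r(\vU_1))\neq0$ or $c\geq(r-1)m(n)$.
\end{corollary}

\begin{proof}
In the first case $\vV$ contains some $\vA_p\vA$, and Theorem~\ref{notvn} applies. In the second, $F_r(\vU_2\cdots\vU_t)$ is finite of exponent $n$, and Theorem~\ref{product} applies.
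\end{proof}

\section{Relatively free groups associated to graphs}

When $c\geq(r-1)m(n)$ and the variety is not a product, the answer depends on finer information. We show this by encoding a graph in the laws.

\medskip

Let $\Delta$ be a finite graph with $k\geq2$ edges $u_1v_1,\ldots,u_kv_k$. Put $r=k+1$ and $\omega=e^{2\pi i/3}$. For a map $f$ from the vertices to $\Z/3$, let $d_f=\diag(d_0,\ldots,d_k)$ be given by
\[d_0=1,\qquad d_{i-1}/d_i=\omega^{f(u_i)-f(v_i)}.\]
These matrices form a group $D$. Let $U$ be the group of complex upper unitriangular matrices with rows and columns numbered $0,\ldots,k$. Let $V_\Delta$ be the intersection of the kernels of all homomorphisms $F\to UD$. With $K=F'F^3$, we define the relatively free group
\[G_\Delta=F/(V_\Delta\cap K'\cap\gamma_{r+1}(F)).\]
The image $N$ of $K$ is nilpotent of class $r$, with $L_1(N)=W$, and $G_\Delta/N\cong(\Z/3)^r$. The largest torsion-free nilpotent quotient of $G_\Delta$ is $F_r(\vN_r)$. So these data depend only on the number of edges.

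A homomorphism $\pi:F\to UD$ can be written as $\pi(x)=u(x)d(x)$. The ratio $\chi_i(x)=d(x)_{i-1}/d(x)_i$ is a character of $H=F/K$. The entry $\xi_i(x)=u(x)_{i-1,i}$ satisfies
\[\xi_i(xy)=\xi_i(x)+\chi_i(x)\xi_i(y).\]
Restricting $\xi_i$ to $K$ gives a linear form on $W$ which vanishes on $W_\chi$ for $\chi\neq\chi_i$. The values of the $\xi_i$ on the generators of $F$ are arbitrary. Hence, by \eqref{fox}, for a given homomorphism $d:F\to D$ we can prescribe the forms $\xi_i$ on $W_{\chi_i}$ arbitrarily. The $(0,k)$ entry of $\pi$ defines a linear form $\pi_*$ on $L_k(N)$. In terms of the matrix units $E_{ij}$,
\begin{equation}\label{corner}
\pi_*[w_1,\ldots,w_k]\;E_{0k}=[X(w_1),\ldots,X(w_k)],\qquad\text{where }X(w)=\sum_{i=1}^k\xi_i(w)E_{i-1,i}.
\end{equation}

\begin{theorem}
The group $G_\Delta$ has the $R_\infty$ property if and only if $\Delta$ is $3$-colourable.
\end{theorem}

\begin{proof}
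Let $f$ be a proper $3$-colouring, and lift an automorphism of $G_\Delta$ to an admissible $\varphi$. If $\epsilon=1$, then $R(\varphi)=\infty$ already on $F_r(\vN_r)$, by Lemmas~\ref{weights} and~\ref{criterion}. Let $\epsilon=-1$. Case 2 of Lemma~\ref{short}, with $q=3$, gives an orbit $O$ containing a character $\chi\neq1$ and its conjugate, with $\delta_O=1$. Put $\ell=|O|$.

Let $\varphi_s$ be the semisimple part of $\varphi$ on $W$. It permutes the isotypic components as $\varphi$ does, and it induces the semisimple part of $\varphi$ on $L(N)$. Choose a basis $y_1,\ldots,y_k$ of $W_\chi$ and numbers $\mu_i$ with $\varphi_s^\ell y_i=\mu_i^\ell y_i$ and $\mu_1\cdots\mu_k=1$. The vectors
\[w_i=\sum_{j=0}^{\ell-1}\mu_i^{-j}\varphi_s^j\,y_i\]
satisfy $\varphi_sw_i=\mu_iw_i$. Their components in $W_\chi$ form a basis, and so do their components in $W_{\bar\chi}$. Define $d(x)=d_f^j$ when $\chi(x)=\omega^j$. Since $f$ is proper, each $\chi_i$ is $\chi$ or $\bar\chi$. So we can choose $\pi$ with $X(w_i)=E_{i-1,i}$ for all $i$. By \eqref{corner}, the bracket $[w_1,\ldots,w_k]$ is non-zero in $L_k(N)$. It is fixed by $\varphi_s$, so $R(\varphi)=\infty$.

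\medskip

Now suppose that $\Delta$ is not $3$-colourable. Let $\varphi_0$ invert $x_1$ and fix the other generators, and take $\varphi$ from Proposition~\ref{generic} with $c=r$. Since $r\geq3$, properties (i) and (iii) leave only the spaces $T=W_O^{\otimes k}$, with $O$ a non-trivial orbit, as possible sources of an eigenvalue $1$. Let $Y\subseteq L_k(N)$ be the sum of their images. By Lemma~\ref{criterion}, it suffices to show that $Y=0$.

Suppose that some $\pi_*$ is non-zero on the image of $W_O^{\otimes k}$. By \eqref{corner}, all $\chi_i$ lie in $O=\{\chi,\sigma\chi\}$. Choose $j$ with $\chi(x_j)\neq1$. As $(\sigma\chi)(x_j)=\chi(x_j)^{\pm1}$, we have $\chi_i(x_j)\neq1$ for every $i$. Then $d(x_j)=d_f$ for a proper colouring $f$, a contradiction. So all $\pi_*$ vanish on $Y$. Also $Y$ maps to zero in $L_k(F_r(\vN_r))$, since each $W_O$ maps to zero in $L_1(F)$.

The Galois group permutes the orbits, so $Y$ is defined over $\Q$. It is therefore spanned by classes of elements $y\in\gamma_k(N)$. Such a $y$ is killed by every $\pi$, and its image in $F_r(\vN_r)$ lies in $\gamma_r(F_r(\vN_r))$. The image of $\gamma_r(N)$ has finite index in this last group. Hence $y^tz^{-1}$ is trivial in $F_r(\vN_r)$ for some $t\geq1$ and $z\in\gamma_r(N)$. This element is also killed by every $\pi$, because $\gamma_r(U)=1$, and it lies in $N'$, because $k\geq2$. By the definition of $G_\Delta$ it is trivial. So $y^t\in\gamma_{k+1}(N)$, and $Y=0$.
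\end{proof}

\end{document}
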